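\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CN}{\operatorname{Curr}(F_N)}
\newcommand{\PCN}{\mathbb P\!\operatorname{Curr}(F_N)}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}

\begin{document}

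\title[Filling currents and Whitehead's algorithm]{Filling currents and the generic-case complexity of Whitehead's algorithm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich~\cite{Ka19} described the short elements in the $\Out(F_N)$-orbit of a conjugacy class that is projectively close to a filling geodesic current. He deduced that a certain speed-up of Whitehead's algorithm runs in linear time on random inputs converging to such a current. We give a short proof of both theorems. Near a filling current, a single multiplicative length estimate holds for all of $\Out(F_N)$ at once, and the description of the orbit can be read off from it without peak reduction. The same estimate shows that the speed-up is unnecessary: the classical algorithm obeys the same time bounds. We also prove directly, without equidistribution theory, that the theorems apply to finitely supported random walks whose support generates $F_N$ as a semigroup.
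\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Whitehead's algorithm on random inputs}

Throughout, $F_N$ is the free group on $A=\{a_1,\dots,a_N\}$, and $N\ge2$ is fixed. We write $|w|_A$ for the word length of $w\in F_N$, and $\|w\|_A$ for the least word length in its conjugacy class $[w]$. The shortest classes in the orbit $\Out(F_N)[w]$ form a set denoted $\mathcal M([w])$.

Whitehead's algorithm~\cite{W36} tests whether two classes lie in one $\Out(F_N)$-orbit. Using a finite set $\mathcal W_N\subseteq\Out(F_N)$ of \emph{Whitehead moves}, it first descends from $[w]$ to $\mathcal M([w])$ and then lists that set. The a priori bounds for these stages are quadratic and exponential, respectively. Kapovich, Schupp and Shpilrain~\cite{KSS06} showed that both stages take linear time on uniformly random words, which are typically already shortest in their orbits. Other natural random words lack that property. To treat them, Kapovich~\cite{Ka19} introduced the following notion. A class $[u]$ is \emph{$M$-minimal} if every sequence of distinct classes $[u]=[u_0],[u_1],\dots,[u_k]$, in which each step is a Whitehead move that does not increase length, has $k\le M$.

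\subsection{Orbits near a filling current}

Let $\CN$ be the space of geodesic currents on $F_N$, let $\PCN$ be its projectivization, and let $\eta_w$ be the counting current of $w\ne1$. A current $\nu$ is \emph{filling} if its intersection number $\langle T,\nu\rangle$ with every tree $T$ in the closure $\cvnbar$ of Outer space is positive. These notions are recalled in Section~\ref{s:curr}.

Our main purpose is to give a short proof of \cite[Theorem~B]{Ka19}, in the following slightly stronger form.

\begin{mainthm}\label{thm:A}
To every filling current $\nu\in\CN$ one can associate a finite set $\mathfrak W\subseteq\Out(F_N)$ of cardinality $M\ge1$, a number $\lambda\in(1,2)$ and an integer $L\ge1$ with the following property. Given $\epsilon\in(0,\lambda-1)$, the point $[\nu]$ has a neighborhood $U\subseteq\PCN$ such that for all $w\ne1$ with $[\eta_w]\in U$, writing $S=\mathfrak W[w]$, we have:
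\begin{enumerate}
\item $S$ consists of at most $M$ classes, all of them $M$-minimal;
\item $1-\epsilon\le\|u'\|_A/\|u\|_A\le1+\epsilon$ for all $[u],[u']\in S$;
\item $\|\phi(u)\|_A\ge\lambda\|u\|_A$ for all $[u]\in S$ and all $\phi\in\Out(F_N)$ with $\phi([u])\notin S$;
\item $\mathcal M([w])\subseteq S$ and $\#\Stab_{\Out(F_N)}([w])\le M$;
\item at most $L$ elements $\phi\in\Out(F_N)$ satisfy $\|\phi(w)\|_A\le\|w\|_A$.
\end{enumerate}
\end{mainthm}

Part (5) does not appear in \cite{Ka19}. It implies that $[w]$ itself is $L$-minimal.

\subsection{Random processes and running times}

A sequence $W_1,W_2,\dots$ of random elements of $F_N$ is \emph{adapted} to a current $\nu\ne0$ if, almost surely, $W_n\ne1$ for large $n$ and $[\eta_{W_n}]\to[\nu]$. It is \emph{tame} if $|W_n|_A\le Cn$ always holds, for some constant $C$. We say that a property of $W_n$ holds \emph{generically} if almost surely it holds for all large $n$, and its probability at time $n$ tends to $1$.

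The probabilistic form of Theorem~\ref{thm:A} is the following statement. The speed-up it mentions is defined in Section~\ref{s:wh}.

\begin{mainthm}\label{thm:B}
Suppose that $(W_n)$ is adapted to a filling current $\nu$, and take $\mathfrak W,M,\lambda,L$ from Theorem~\ref{thm:A}.
\begin{enumerate}
\item For each $\epsilon\in(0,\lambda-1)$, the element $w=W_n$ generically satisfies (1)--(5) of Theorem~\ref{thm:A}.
\end{enumerate}
If $(W_n)$ is also tame, then for some $K\ge1$ the following hold, both for Whitehead's algorithm and for its $\mathfrak W$-speed-up.
\begin{enumerate}
\item[(2)] Generically, minimizing $W_n$ takes time at most $Kn$.
\item[(3)] Generically, the running time on $(W_n,u)$ is at most $K\max\{n,|u|_A^2\}$ simultaneously for all $u\in F_N$.
\item[(4)] Let $(W'_m)$ be an independent copy of the process. Almost surely, for all large $n$ and $m$, the running time on $(W_n,W'_m)$ is at most $K\max\{n,m\}$. The probability of this bound tends to $1$ as $\min\{n,m\}\to\infty$.
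\end{enumerate}
\end{mainthm}

This contains all seven parts of \cite[Theorem~C]{Ka19}, where the time bounds are obtained for the speed-up only.

\subsection{Group random walks}

As a supplement, we reprove \cite[Theorem~D(1)]{Ka19}, which supplies a large class of examples for Theorem~\ref{thm:B}.

\begin{mainthm}\label{thm:C}
Let $\mu$ be a probability measure on $F_N$ whose support is finite and generates $F_N$ as a semigroup. Let $W_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. Then $(W_n)$ is tame and is adapted to some filling current.
\end{mainthm}

The proof in \cite{Ka19} goes through Gekhtman's equidistribution theorem~\cite{Ge17}, hitting measures and the geodesic flow. Ours counts subwords. The graph-based walks of \cite[Section~9]{Ka19} give further examples. We do not revisit them, nor the general theory of $M$-minimal classes in \cite[Section~3]{Ka19}, which our proofs do not need.

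\subsection{Organization and relation to earlier work}

Sections~\ref{s:wh} and~\ref{s:curr} contain background and two elementary lemmas. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{s:main}, and Theorem~\ref{thm:C}, independently, in Section~\ref{s:rw}. No result of \cite{Ka19} is used.

The argument of \cite{Ka19} applies continuity to finitely many automorphisms, on a family of neighborhoods made equivariant under a finite groupoid. It reaches the rest of $\Out(F_N)$ by peak reduction, through two auxiliary kinds of minimizing sets, and it treats stabilizers by factoring their elements into length-preserving Whitehead moves. We instead apply continuity once, on the compact set of trees $T$ with $\langle T,\nu\rangle=1$. This controls all automorphisms simultaneously, and the steps just listed disappear. Beyond basic geometry of trees, Theorem~\ref{thm:A} then needs only the compactness of the projectivized closure of Outer space and the continuous intersection form by which ``filling'' is defined. Both already underlie \cite[Proposition~6.3]{Ka19}. Peak reduction remains only as the reason why Whitehead's algorithm is correct.

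Bounding a ratio of intersection numbers by compactness is a known device. The closest precedent is due to Kapovich and Lustig~\cite[Section~3]{KL15}, who compare filling currents with Lipschitz distortion in this way; for surfaces see, for example, \cite[Proposition~2.17]{JMG26}. The properness statement in Proposition~\ref{p:key}(1), which we reprove, goes back to Francaviglia~\cite{Fr09} for uniform currents and to \cite[Theorem~1.2]{KL10} for currents of full support. In Section~\ref{s:rw}, the use of Kingman's theorem is in the spirit of \cite{KKS07}, and the positivity argument adapts the persistent segments of Maher and Tiozzo~\cite{MT18}.

\section{Whitehead's algorithm}\label{s:wh}

A \emph{Whitehead automorphism} either permutes $A^{\pm1}$ or, for some fixed $a\in A^{\pm1}$, sends each $x\in A^{\pm1}$ into $\{x,xa,a^{-1}x,a^{-1}xa\}$. The nontrivial outer classes of these automorphisms form the set $\mathcal W_N$. By Whitehead's theorem (\cite{W36}, \cite[Chapter~I.4]{LS}), a class that is not shortest in its orbit is shortened by some move in $\mathcal W_N$, and any two elements of $\mathcal M([w])$ are joined by a chain of such moves inside $\mathcal M([w])$.

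\begin{defn}
\emph{Minimization} applies length-decreasing Whitehead moves for as long as possible. On an input $(w,u)$, \emph{Whitehead's algorithm} minimizes both entries, obtaining $[w']$ and $[u']$. It rejects if their lengths differ. Otherwise it lists $\mathcal M([w])$ by a breadth-first search from $[w']$ along length-preserving moves, and accepts exactly when $[u']$ is on the list.

For a finite set $\mathfrak W\subseteq\Out(F_N)$, the \emph{$\mathfrak W$-speed-up} changes only the first stage. It minimizes an entry and all its $\mathfrak W$-images in parallel, and keeps the first output.
\end{defn}

\begin{conv}
Time is measured as in \cite{KSS06,Ka19}. Applying a fixed automorphism, reducing a word cyclically, and comparing two cyclic words are \emph{basic operations}, each taking linear time.
\end{conv}

\begin{lem}\label{l:time}
Fix $L\ge1$ and a finite set $\mathfrak W\subseteq\Out(F_N)$. Suppose that $w\ne1$ and that $\Out(F_N)[w]$ contains at most $L$ classes of length $\le\|w\|_A$. Then, with or without the speed-up, and with constants depending only on $N,L,\mathfrak W$:
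\begin{enumerate}
\item minimizing $w$ takes time $O(|w|_A)$;
\item for every $u\in F_N$, the running time on $(w,u)$ is $O(|w|_A+|u|_A^2)$;
\item if $u$ satisfies the same hypothesis as $w$, this time is $O(|w|_A+|u|_A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The minimization of $w$ and the search of $\mathcal M([w])$ visit only classes in $\Out(F_N)[w]$ of length $\le\|w\|_A$, so at most $L$ classes. Together with the final membership test, they therefore consist of boundedly many basic operations on words of length $O(|w|_A)$. The remaining work is to minimize $u$. This takes at most $|u|_A$ length-decreasing moves in general, and at most $L$ in case (3), each found in time $O(|u|_A)$.

The speed-up computes the $\mathfrak W$-images in linear time and interleaves at most $\#\mathfrak W+1$ branches, one of which is ordinary minimization. So its first stage obeys the same bounds up to a constant factor, and its second stage is estimated as before.
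\end{proof}

\section{Trees and geodesic currents}\label{s:curr}

\subsection{Outer space and the intersection form}

The points of $\cvnbar$ are the nontrivial minimal very small actions of $F_N$ on $\R$-trees. A tree $T$ is determined by its translation length function $g\mapsto\|g\|_T$, and $\cvnbar$ has the topology of pointwise convergence of these functions. The group $\R_{>0}$ acts by rescaling, and $\Out(F_N)$ acts by $\|g\|_{T\phi}=\|\phi(g)\|_T$. The Cayley tree $T_A$ belongs to $\cvnbar$, and $\|g\|_{T_A}=\|g\|_A$.

A \emph{geodesic current} is a positive Radon measure on the space of ordered pairs of distinct points of $\partial F_N$, invariant under $F_N$ and under exchange of the two points. The space $\CN$ has the weak-* topology, and $\PCN=(\CN\setminus\{0\})/\R_{>0}$ has the quotient topology. The \emph{counting current} $\eta_w$ is the sum, over $h\in F_N/\langle w\rangle$, of the unit masses at $h(w^{-\infty},w^\infty)$ and $h(w^\infty,w^{-\infty})$.

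We use the following two standard facts.

\begin{prop}\label{p:facts}\
\begin{enumerate}
\item \textup{(Culler--Morgan~\cite{CM87}; see \cite[Section~2]{KL09}.)} The space $\cvnbar/\R_{>0}$ is compact.
\item \textup{(Kapovich--Lustig~\cite{KL09}.)} There is a unique continuous function $\langle\cdot,\cdot\rangle\colon\cvnbar\times\CN\to\R_{\ge0}$ that is homogeneous of degree one in each variable and satisfies $\langle T,\eta_g\rangle=\|g\|_T$ for all $T$ and all $g\ne1$.
\end{enumerate}
\end{prop}

\subsection{A finiteness lemma}

The next lemma is well known, and we include its proof for completeness.

\begin{lem}\label{l:fin}
For each integer $R\ge1$, only finitely many $\phi\in\Out(F_N)$ satisfy $\|\phi(g)\|_A\le R$ for all $g$ with $|g|_A\le2$.
\end{lem}

\begin{proof}
Represent such a $\phi$ by $\Phi\in\Aut(F_N)$, put $b_i=\Phi(a_i)$, and let $Y_i\subseteq T_A$ be the axis of $b_i$. If $Y_i$ and $Y_j$ are disjoint, then (see \cite[Section~1]{CM87})
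\[
R\ge\|b_ib_j\|_A=\|b_i\|_A+\|b_j\|_A+2d(Y_i,Y_j).
\]
Hence the closed $R$-neighborhoods of $Y_1,\dots,Y_N$ meet pairwise. Being subtrees, they have a common vertex $x\in F_N$. For every $i$,
\[
|x^{-1}b_ix|_A=d(x,b_ix)=\|b_i\|_A+2d(x,Y_i)\le3R.
\]
Thus $\phi$ has a representative sending $A$ into the finite ball of radius $3R$.
\end{proof}

\section{Filling currents and short elements of an orbit}\label{s:main}

Fix a filling current $\nu$, and for $\phi\in\Out(F_N)$ put
\[
\ell(\phi):=\langle T_A\phi,\nu\rangle>0.
\]
The key point is that the neighborhood in part (2) below does not depend on $\phi$ and $\psi$.

\begin{prop}\label{p:key}\
\begin{enumerate}
\item For every $R>0$ the set $\{\phi\in\Out(F_N):\ell(\phi)\le R\}$ is finite.
\item For every $\theta>1$ there is a neighborhood $U_\theta$ of $[\nu]$ such that, if $w\ne1$ and $[\eta_w]\in U_\theta$, then
\begin{equation}\label{e:key}
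\frac{\|\phi(w)\|_A}{\|\psi(w)\|_A}\le\theta\,\frac{\ell(\phi)}{\ell(\psi)}
\qquad\text{for all }\phi,\psi\in\Out(F_N).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=\{T\in\cvnbar:\langle T,\nu\rangle=1\}$. Since $\nu$ is filling, $T\mapsto T/\langle T,\nu\rangle$ is defined on all of $\cvnbar$. It induces a continuous surjection $\cvnbar/\R_{>0}\to\Sigma$, so $\Sigma$ is compact. For every $\phi$ the rescaled tree $T_\phi=T_A\phi/\ell(\phi)$ lies in $\Sigma$, and
\begin{equation}\label{e:T}
\langle T_\phi,\eta_g\rangle=\frac{\|\phi(g)\|_A}{\ell(\phi)}\qquad(g\ne1).
\end{equation}

(1) The finitely many continuous functions $\langle\cdot,\eta_g\rangle$ with $1\le|g|_A\le2$ have a common upper bound $C$ on $\Sigma$. If $\ell(\phi)\le R$, then \eqref{e:T} gives $\|\phi(g)\|_A\le CR$ for all these $g$. Now apply Lemma~\ref{l:fin}.

(2) The intersection form equals $1$ on the compact set $\Sigma\times\{\nu\}$. By the tube lemma, $\nu$ has an open neighborhood $V\subseteq\CN$ such that
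\[
\theta^{-1/2}<\langle T,\eta\rangle<\theta^{1/2}\qquad(T\in\Sigma,\ \eta\in V).
\]
In particular $0\notin V$. Let $U_\theta$ be the image of $V$ in $\PCN$, which is open because $\R_{>0}V$ is open. If $[\eta_w]\in U_\theta$, then $t\eta_w\in V$ for some $t>0$. By \eqref{e:T}, all the numbers $t\|\phi(w)\|_A/\ell(\phi)$ lie between $\theta^{-1/2}$ and $\theta^{1/2}$. Dividing one by another gives \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{p:key}(1), the function $\ell$ attains its minimum $J>0$, on a finite set $\mathfrak W$. As $\Out(F_N)$ is infinite, $\ell$ also has a second smallest value $J'>J$. Put
\[
M=\#\mathfrak W,\qquad L=\#\{\phi:\ell(\phi)\le2\ell(1)\},
\]
and fix $\lambda$ with $1<\lambda<\min\{2,J'/J\}$. Given $\epsilon\in(0,\lambda-1)$, take
\[
\theta=\min\Bigl\{1+\epsilon,\frac{J'}{\lambda J}\Bigr\}\in(1,2),\qquad U=U_\theta .
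\]
Let $[\eta_w]\in U$ and $S=\mathfrak W[w]$.

For $\phi,\psi\in\mathfrak W$, inequality \eqref{e:key} bounds both $\|\phi(w)\|_A/\|\psi(w)\|_A$ and its reciprocal by $1+\epsilon$. Since $(1+\epsilon)^{-1}\ge1-\epsilon$, this proves (2). Since $\theta J/J'\le1/\lambda$, the same inequality gives
\begin{equation}\label{e:gap}
\|\chi(w)\|_A\ge\lambda\|\psi(w)\|_A\qquad(\psi\in\mathfrak W,\ \chi\notin\mathfrak W).
\end{equation}
So every class of the orbit outside $S$ is at least $\lambda$ times as long as every class in $S$. This yields (3) and the inclusion $\mathcal M([w])\subseteq S$. It also shows that a chain of moves which starts in $S$ and never increases length stays in $S$. As $\#S\le M$, part (1) follows.

Fix $\psi\in\mathfrak W$. If $\sigma$ stabilizes $[w]$, then $\|\psi\sigma(w)\|_A=\|\psi(w)\|_A$, so $\psi\sigma\in\mathfrak W$ by \eqref{e:gap}. Thus the stabilizer lies in $\psi^{-1}\mathfrak W$, which completes (4).

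Finally, if $\|\phi(w)\|_A\le\|w\|_A$, then \eqref{e:key} for the pair $(1,\phi)$ gives $\ell(\phi)\le\theta\ell(1)\le2\ell(1)$. This proves (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Given $\epsilon$, take $U$ from Theorem~\ref{thm:A}, and let $G_n$ be the event that $W_n\ne1$ and $[\eta_{W_n}]\in U$. By adaptedness, almost surely $G_n$ occurs for all large $n$. By dominated convergence, $\Pr(G_n)\to1$. This proves (1).

Now fix one value of $\epsilon$ and assume that $|W_n|_A\le Cn$. On $G_n$, Theorem~\ref{thm:A}(5) shows that $W_n$ satisfies the hypothesis of Lemma~\ref{l:time}. The first two parts of that lemma give (2) and (3). Its third part gives the bound in (4) on $G_n\cap G'_m$, where $G'_m$ is the corresponding event for $W'_m$. Almost surely this intersection occurs for all large $n,m$, and its probability is $\Pr(G_n)\Pr(G_m)$, which tends to $1$ as $\min\{n,m\}\to\infty$.
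\end{proof}

\section{Group random walks as a source of filling currents}\label{s:rw}

Let $\mu$ and $W_n$ be as in Theorem~\ref{thm:C}, with $W_0=1$. Put $c=\max\{|g|_A:g\in\supp\mu\}$, and let $B_r$ be the ball of radius $r$ about $1$ in $F_N$. The \emph{path} of the walk is the concatenation of the geodesics $[W_j,W_{j+1}]$ in $T_A$.

\subsection{Background}

For a reduced word $v\ne1$, the \emph{weight} $\langle v,\eta\rangle_A$ of a current $\eta$ is the measure of the set of oriented lines in $T_A$ that traverse a given oriented segment labelled $v$. We quote four results.

\begin{prop}\label{p:tools}\
\begin{enumerate}
\item \cite{Ka06} A current is determined by its weights. If each weight converges along a sequence of currents, then the sequence converges to a current with the limiting weights. For cyclically reduced $w$, the weight $\langle v,\eta_w\rangle_A$ counts the occurrences of $v$ and $v^{-1}$ in the cyclic word $w$.
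\item \cite[Corollary~1.6]{KL10} A current whose weights are all positive is filling.
\item \textup{(Kingman~\cite{Ki68}.)} If $f\colon F_N\to\R_{\ge0}$ satisfies $f(gh)\le f(g)+f(h)$, then $f(W_n)/n$ converges almost surely to the finite constant $\lim_n\E f(W_n)/n$.
\item \textup{(Kesten~\cite{Ke59}.)} If the support of a symmetric probability measure on $F_N$ generates a nonabelian subgroup, then convolution with this measure has norm less than $1$ on $\ell^2(F_N)$.
\end{enumerate}
\end{prop}

\begin{lem}\label{l:decay}
There are $C_0>0$ and $\rho\in(0,1)$ such that $\Pr(W_n=g)\le C_0\rho^n$ for all $n$ and $g$.
\end{lem}

\begin{proof}
Write $1$, $a_1$, $a_2$ as products of $d$, $m_1$, $m_2\ge1$ elements of $\supp\mu$, respectively. For $k=d\max\{m_1,m_2\}$, the support of $\mu^{*k}$ then contains $1$, $a_1^d$ and $a_2^d$. Let $P$ be convolution with $\mu^{*k}$. Kesten's theorem applies to $P^*P$, so $\|P\|<1$. Finally, $\mu^{*n}(g)\le\|\mu^{*n}\|_2\le\|P\|^{\lfloor n/k\rfloor}$.
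\end{proof}

\subsection{Subword frequencies}

For a reduced word $v\ne1$, let $f_v(g)$ be the number of occurrences of $v$ and $v^{-1}$ in the reduced word $g$.

\begin{lem}\label{l:freq}
The sequence $f_v(W_n)/n$ converges almost surely to a constant $\alpha(v)>0$.
\end{lem}

\begin{proof}
The reduced form of $gh$ is a prefix of $g$ followed by a suffix of $h$. Hence $f_v(gh)\le f_v(g)+f_v(h)+|v|_A$. Kingman's theorem for $f_v+|v|_A$ gives almost sure convergence to $\alpha(v)=\lim_n\E f_v(W_n)/n$.

To prove positivity, put $D=(|v|_A+1)\,\#B_c$, and choose an integer $R>c$ with
\[
2D\sum_{i\ge R/c-1}C_0\rho^i\le\tfrac12 .
\]
Extend $v$ to a reduced word $g=xvy$ with $|x|_A=|y|_A=R$, and write $g=s_1\cdots s_r$ with $s_i\in\supp\mu$. Let $I$ be the segment $[x,xv]\subseteq[1,g]$, and let $Z$ be the set of vertices within distance $c$ of $I$. Then $\#Z\le D$, and $Z$ is at distance at least $R-c$ from both $1$ and $g$.

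Fix $n$. For $0\le k\le n-r$, let $E_k$ be the event that
\begin{enumerate}
\item[(i)] $X_{k+i}=s_i$ for $1\le i\le r$, and
\item[(ii)] $W_j\notin W_kZ$ whenever $0\le j\le k$ or $k+r\le j\le n$.
\end{enumerate}
Condition on (i). Then $W_k^{-1}W_{k-i}$ has the law of $W_i^{-1}$, and $W_k^{-1}W_{k+r+i}$ has the law of $gW_i$. Neither can lie in $Z$ unless $i\ge R/c-1$. By Lemma~\ref{l:decay} and the choice of $R$, (ii) fails with conditional probability at most $1/2$. Thus
\[
\Pr(E_k)\ge q:=\tfrac12\,\mu(s_1)\cdots\mu(s_r)>0.
\]

On $E_k$, each edge of $W_kI$ separates $W_k$ from $W_{k+r}$, while the path avoids $W_kI$ during the time intervals $[0,k]$ and $[k+r,n]$. Therefore $W_kI\subseteq[1,W_n]$, which gives an occurrence of $v^{\pm1}$ in $W_n$. If $E_{k'}$ also occurs and $k'\ge k+r$, then $W_{k'}I\ne W_kI$, because the path crosses $W_{k'}I$ during $[k+r,n]$. Letting $k$ run over multiples of $r$, we get $\E f_v(W_n)\ge q\lfloor n/r\rfloor$. Hence $\alpha(v)\ge q/r$.
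\end{proof}

\subsection{Cyclic reduction}

Write $W_n=p_nw_np_n^{-1}$ without cancellation, with $w_n$ cyclically reduced.

\begin{lem}\label{l:cyc}
Almost surely, $|p_n|_A\le\sqrt n$ for all large $n$.
\end{lem}

\begin{proof}
Suppose that $|p_n|_A>\sqrt n$. On its way from $1$ to $W_n$, the path visits $p_n$ and later visits $p_nw_n=W_np_n$. So there are $0\le i\le j\le n$ with $W_i\in p_nB_c$ and $W_j\in W_np_nB_c$. It follows that
\[
i\ge\sqrt n/c-1\qquad\text{and}\qquad W_i\in(X_{j+1}\cdots X_n)^{-1}B_{2c}.
\]
For fixed $i\le j$, the element $W_i$ is independent of $X_{j+1}\cdots X_n$. Summing the bound of Lemma~\ref{l:decay} over $i$ and $j$, we obtain
\[
\Pr\bigl(|p_n|_A>\sqrt n\bigr)\le(n+1)^2\,\#B_{2c}\,C_0\,\rho^{\sqrt n/c-1}.
\]
The right-hand side is summable in $n$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The walk is tame since $|W_n|_A\le cn$. Almost every trajectory satisfies Lemma~\ref{l:cyc} and, for all of the countably many words $v$, Lemma~\ref{l:freq}. Along such a trajectory $W_n\ne1$ for large $n$. Both $f_v(W_n)$ and $\langle v,\eta_{W_n}\rangle_A$ count the occurrences of $v^{\pm1}$ inside the linear word $w_n$. The former counts at most $2|p_n|_A$ further occurrences, and the latter at most $|v|_A$. Hence
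\[
\tfrac1n\langle v,\eta_{W_n}\rangle_A\longrightarrow\alpha(v)>0\qquad\text{for every }v.
\]
By Proposition~\ref{p:tools}(1), $\eta_{W_n}/n$ converges to the current $\nu$ with weights $\alpha(v)$, which does not depend on the trajectory. By Proposition~\ref{p:tools}(2), $\nu$ is filling.
\end{proof}

\begin{thebibliography}{JMG26}

\bibitem[CM87]{CM87} M. Culler and J. W. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem[Fr09]{Fr09} S. Francaviglia, \emph{Geodesic currents and length compactness for automorphisms of free groups}, Trans. Amer. Math. Soc. \textbf{361} (2009), 161--176.

\bibitem[Ge17]{Ge17} I. Gekhtman, \emph{Equidistribution of closed geodesics along random walk trajectories with respect to the harmonic invariant measure}, preprint, 2017.

\bibitem[JMG26]{JMG26} M. Jyothis and D. Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, arXiv:2605.14469.

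\bibitem[KKS07]{KKS07} V. Kaimanovich, I. Kapovich and P. Schupp, \emph{The subadditive ergodic theorem and generic stretching factors for free group automorphisms}, Israel J. Math. \textbf{157} (2007), 1--46.

\bibitem[Ka06]{Ka06} I. Kapovich, \emph{Currents on free groups}, Contemp. Math. \textbf{394} (2006), 149--176.

\bibitem[Ka19]{Ka19} I. Kapovich, \emph{Generic-case complexity of Whitehead's algorithm, revisited}, arXiv:1903.07040.

\bibitem[KL09]{KL09} I. Kapovich and M. Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. \textbf{13} (2009), 1805--1833.

\bibitem[KL10]{KL10} I. Kapovich and M. Lustig, \emph{Intersection form, laminations and currents on free groups}, Geom. Funct. Anal. \textbf{19} (2010), 1426--1467.

\bibitem[KL15]{KL15} I. Kapovich and M. Lustig, \emph{Patterson--Sullivan currents, generic stretching factors and the asymmetric Lipschitz metric for Outer space}, Pacific J. Math. \textbf{277} (2015), 371--398.

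\bibitem[KSS06]{KSS06} I. Kapovich, P. Schupp and V. Shpilrain, \emph{Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups}, Pacific J. Math. \textbf{223} (2006), 113--140.

\bibitem[Ke59]{Ke59} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[Ki68]{Ki68} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MT18]{MT18} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[W36]{W36} J. H. C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

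\end{thebibliography}

\end{document}
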